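\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title{Level Spacing and Exceptional Points of the Lipkin-Meshkov-Glick Model at Large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive quantization conditions for the Lipkin model whose errors stay under control when the coupling approaches its critical value and when it becomes complex. They show that the smallest level spacing obeys a single law across the phase transition, which joins the $N^{-1/3}$ and $1/\ln N$ regimes. They also locate individually the exceptional points in a wedge of fixed opening around the deformed phase. These points form a lattice at a distance of order $\ln N/N$ from the real axis, and three terms of this distance are obtained in closed form. The product of the distance and the smallest spacing is of order $1/N$, from the critical point to any fixed coupling above it.
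\end{abstract}
\maketitle

The Lipkin-Meshkov-Glick (LMG) model \cite{lmg} of $N$ mutually interacting two-level particles is a standard testing ground in nuclear physics, magnetism and the physics of cold atoms. It owes this role to a quantum phase transition at the coupling $\la=1$, whose precursors at finite $N$ can be followed through the whole spectrum.

Two scaling laws describe these precursors. At $\la=1$ the gap closes as $N^{-1/3}$ \cite{bjp,dv}. For $\la>1$ the levels crowd at a threshold energy, which Leyvraz and Heiss \cite{lh} identified with a classical separatrix and where they found the spacing $2\pi\sqrt{\la^2-1}/\ln N$. They pointed out that the two laws do not join at $\la=1$. They also expected the exceptional points (EPs), the complex couplings at which levels coalesce, to gather near the separatrix, but described this only qualitatively.

Later work refined the spectrum at fixed coupling \cite{rvm,cci}. In particular, the singular Bohr-Sommerfeld rules \cite{con,cp} were carried over to spin systems \cite{gk,rp} and proved for self-adjoint Toeplitz operators \cite{lf}. These rules assume a fixed nondegenerate saddle. The non-self-adjoint rules of \cite{dlf,reg} concern regular orbits and elliptic points. The approach of the EPs to the real axis has been studied numerically \cite{hsg,h06,ssm}, and an exponent close to $2/3$ was found for the first EP of a variant of the model \cite{sdc}. The closest analytic work is on the quartic oscillator. Its branch points were obtained from a matching condition with Gamma functions by Bender and Wu \cite{bw} and confirmed with the exact WKB method by Delabaere and Pham \cite{dp}. The mechanism they found is also at work below.

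In this Letter we derive quantization conditions that hold uniformly as $\la\to1$ and for complex $\la$. They give the smallest level spacing in the deformed phase, with an error that depends only on $N(\la^2-1)^{3/2}$, and one law for this spacing on both sides of the transition. They also give the positions of the individual EPs. To leading order the nearest of these lie at
\[
|\im\la|=\frac{\la_0^2}{2\arccosh\la_0}\,\frac{\ln N}{N},\qquad \la_0=\re\la>1 .
\]

We first fix the notation. The Hamiltonian is
\begin{equation}
H=J_z+\frac{\la}{N}(J_x^2-J_y^2),\qquad j=N/2 .
\label{H}
\end{equation}
It splits into two blocks, according to the parity $p=0,1$ of $J_z+N/2$. We always work within one block, and call $\la$ an EP if a block has a multiple eigenvalue. A rotation maps $H$ to $-H$ and blocks to blocks, so it suffices to consider $\re E\le0$. For real $\la$, let $\Delta_p(\la)$ be the smallest distance between two non-positive levels of parity $p$, and let $d(\la)$ be the distance from $\la$ to the nearest EP. We put
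\begin{gather}
M=N+1,\qquad E_c=-M/2,\qquad s=\tfrac14+\tfrac p2,\qquad \omega=\sqrt{\la^2-1},\nonumber\\
\cN=2N\omega^3/\la^2,\qquad L=\ln\cN,\qquad \kappa=(2N^2)^{1/3}(\la-1).
\end{gather}
Throughout, $N$ is large, $\re\la\ge1/\Lambda$ and $|\la|\le\Lambda$, where $\Lambda>1$ is arbitrary but fixed. The positive constants $c,K$, and those implied by $O$ and $\asymp$, depend only on $\Lambda$. In statements about bounded $\kappa$ they may also depend on the bound.

Our starting point is an exact Schr\"odinger equation, obtained by the effective potential method \cite{uz}, so that no ordering problem arises. Reverse the sign of $\la$ by a rotation about the $z$ axis. Let $J_-=\partial_z$, $J_+=Nz-z^2\partial_z$ and $J_z=z\partial_z-N/2$ act on polynomials $P$ of degree at most $N$. With $g=N/\la$ and $D=1+z^4$, the eigenvalue equation is
\[
DP''-2[(N-1)z^3+gz]P'+[N(N-1)z^2+g(N+2E)]P=0 .
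\]
For $\psi=PD^{-(N-1)/4}\exp(-\frac g2\arctan z^2)$ it becomes
\begin{gather}
\psi''=q\psi,\qquad q=\frac{Az^4-Bz^2-C}{D^2},\label{q}\\
A=g(M-2E),\qquad B=M^2-4-g^2,\qquad C=2g(E-E_c).\nonumber
\end{gather}
To read off the boundary conditions, use $\phi=D^{-1/4}\psi$ and $x=\int_0^zD^{-1/2}dz$. The half-line $z\ge0$ becomes a finite interval, on which
\begin{equation}
\phi_{xx}=V\phi,\qquad V=\frac{2gMz^4-(B+3)z^2}{D}-C .
\label{V}
\end{equation}
The function $\phi$ has parity $p$ about the left end and parity $N-p$ about the right end. This is a regular Sturm-Liouville problem with a Neumann or Dirichlet condition at each end.

Let $\psi_L$ and $\psi_R$ satisfy the left and the right condition, and let $\cW(\la,E)$ be their Wronskian. The zeros of $\cW$ are the eigenvalues of (\ref{V}) with their algebraic multiplicities, and they include the levels of the block. A block of dimension $b$ consists of polynomials with at most $b-1$ positive zeros. For real $\la$, Sturm's theorem therefore shows that its levels are the lowest $b$ zeros of $\cW$. The additional zeros then lie at $E>0$.

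The appropriate large parameter depends on the distance from the critical point. Given a zero of $\cW$ with $\re E\le0$, define
\begin{equation}
\sigma^4=\frac{|B|^2}{N^4}+\frac{|C|}{N^2},\qquad \nu=N\sigma^3 .
\end{equation}
With $z=\sigma t$, Eq.~(\ref{q}) reads
\begin{equation}
\psi_{tt}=\nu^2F\psi,\qquad
F=\frac{\hat At^4-\hat Bt^2-\hat C}{(1+\sigma^4t^4)^2},
\label{F}
\end{equation}
where $\hat A=A/N^2$, $\hat B=B/(N\sigma)^2$ and $\hat C=C/(N^2\sigma^4)$. We call the zero \emph{semiclassical} if $\nu\ge\nu_0$ and $|\im\la|\le\delta\sigma^2$, with a large $\nu_0$ and a small $\delta$ to be chosen.

At such a zero the coefficients of $F$ are nearly real. Indeed, for a normalized eigenfunction (\ref{V}) gives
\[
C=\int|\phi_x|^2dx+2gMZ^2-(B+3)\langle z^2/D\rangle,\qquad Z^2=\langle z^4/D\rangle,
\]
with $\langle z^2/D\rangle\le Z\le1$. Together with $\re E\le0$, this bounds $\sigma$. The real part of the identity gives $Z\le K\sigma^2$, and the imaginary part then gives $|\im\hat C|\le K\delta$. The same bound follows for $\im\hat A$ and $\im\hat B$ from their definitions. The identity also shows that $\re V\le0$ somewhere.

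The parameters are therefore close to the compact set of real points with $0\le\sigma\le K$, $c\le\hat A\le K$ and $\hat B^2+|\hat C|=1$ at which $F\le0$ somewhere on the real axis. These points are of three types:
\begin{itemize}
\item[(a)] a single well around $t=0$, possibly shrunk to a point;
\item[(b)] two separate wells, possibly shrunk to points;
\item[(c)] the separatrix, $\hat B=1$ and $\hat C=0$.
\end{itemize}
We shall obtain estimates in a fixed complex neighborhood of each point. The neighborhoods of type (c) are chosen first, the remaining points are covered by finitely many others, and $\delta$ and $\nu_0$ are chosen last. This is what makes the results uniform.

Within one neighborhood we keep $\sigma$ and $\nu$ fixed and let $\la$ and $E$ vary by $c\sigma^2$ and $c\nu\sigma$. The remainders below are analytic in these variables, so Cauchy's inequality bounds their derivatives.

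We use the WKB theorem in the following form (\cite{olv}, Chap.~6). Let $w=\int\sqrt F\,dt$. Call a compact, piecewise smooth path \emph{rising} if it avoids the zeros and poles of $F$ and $\re w$ grows along it at a rate bounded below. Along such a path there are two solutions $F^{-1/4}e^{\pm\nu w}[1+O(1/\nu)]$, with logarithmic derivatives $\pm\nu w'+O(1)$. Hence a solution for which $\psi_t/(\nu w'\psi)$ is initially bounded away from $-1$ has the form
\begin{equation}
\psi=\mathrm{const}\cdot F^{-1/4}e^{\nu w}[1+O(1/\nu)]
\label{wkb}
\end{equation}
beyond any fixed initial piece of the path. A path stays rising under small changes of the coefficients, so we need only construct paths at the real points.

For $\psi_R$ we start at a fixed $t=T$ so large that $\re V\ge0$ beyond it. There $\re(\bar\phi\phi_x)$ increases, and it vanishes at the right end. Thus $|\phi|$ decreases, $\re(\psi_t/\psi)\le1/T$ at $t=T$, and the initial condition is met. The path runs to the left toward the outer turning point $t_0$, where we set $w=0$. It then splits into two mirror images, which end at points $t^\pm$ above and below the axis.

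If $t_0$ is a simple zero, $w$ maps the upper side of the real axis onto an angle $3\pi/2$, bounded by the negative axis and by the image of the well on the positive imaginary axis. For any $t^+$ slightly above the well, the polygon with vertices $w=-a,-ia,a,w(t^+)$ is rising when $a>0$ is small. If $t_0$ is a double zero, write $w=-v^2$ and take the segment from $v=a$ to $v=ia$. For type (b) the same construction leads $\psi_L$ from $t=0$ around the inner turning point to the same points $t^\pm$.

The solutions are matched by the identity
\begin{equation}
\psi_L(t^+)\psi_R(t^-)-\psi_L(t^-)\psi_R(t^+)=\mathrm{const}\cdot\cW\,G,
\label{match}
\end{equation}
where $G$ is the value at $t^+$ of the solution with initial data $(0,1)$ at $t^-$. For type (a) we take $t^\pm$ on the imaginary axis and use instead
\[
\psi_R(t^+)-(-1)^p\psi_R(t^-)=\mathrm{const}\cdot\cW\,\tilde\psi(t^+),
\]
where $\tilde\psi$ is the normalized solution of the opposite parity. Inserting (\ref{wkb}), we find that $\sin\Phi$ is an analytic multiple of $\cW$, with
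\begin{equation}
\Phi=I-\pi s+O(1/\nu)\quad\text{for type (a)},\qquad
\Phi=I-\pi/2+O(1/\nu)\quad\text{for type (b)}.
\label{reg}
\end{equation}
Here $I=\int\sqrt{-q}\,dz$ extends over the allowed part of $z>0$, and is continued to complex coefficients as a contour integral. Its derivative is
\begin{equation}
\partial_EI=g\int\frac{dz}{\sqrt{C+Bz^2-Az^4}} .
\label{period}
\end{equation}

At every point of type (a) or (b), including the bottom of a well, $\sigma\partial_EI$ is finite and positive. So $\partial_E\Phi=\partial_EI\,[1+O(\nu^{-2})]$ is nearly constant in the neighborhood, and $\Phi$ is injective in $E$. It follows that \emph{a semiclassical zero of type (a) or (b) is simple and lies at least $c\sigma$ from every other zero}. Since $\Phi$ is constant along such a zero, it moves with $|dE/d\la|\le KN$.

This also disposes of the additional zeros of $\cW$ when $|\im\la|\le c$. All zeros in the strip $-N/4\le\re E\le0$ are then of type (a), and they move too slowly to cross the strip while $\im\la$ is reduced to zero. The additional zeros move continuously and end at $E>0$. Hence every zero with $\re E<-N/4$ is a level of (\ref{H}), with the same multiplicity.

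We now turn to type (c), where $\nu\asymp|\cN|$. In a fixed disk around $t=0$ there are an odd coordinate $v(t)$ and a number $\eta$, both analytic in the coefficients and real when these are real, such that
\begin{equation}
F\,dt^2=-(v^2+4\eta/\nu)\,dv^2 .
\label{nf}
\end{equation}
This is a standard normal form \cite{hm}. To obtain it, choose a coordinate in which $F\,dt^2=-t^2dt^2$ at the real point. The linearization of $(v,\beta)\mapsto v'^2(v^2+\beta)$ sends $t^j$, with $j$ odd, to $2(j+1)t^{j+1}$, and $\beta$ to a constant. It is an isomorphism onto the even power series for the norms $|\beta|+\sum j|v_j|a^j$ and $\sum|f_j|a^j$, so the inverse function theorem applies.

Evaluation of (\ref{nf}) at $t=0$ gives $\eta=C[1+O(\hat C)]/(4\sqrt B)$. We may therefore use $\eta$ as the energy variable, with
\begin{equation}
\frac{dE}{d\eta}=2\omega\Big[1+O\Big(\frac{1+|\eta|}{\nu}\Big)\Big],\qquad |\eta|\le c\nu .
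\label{eta}
\end{equation}

With $\xi=\sqrt\nu\,v$, the function $U=v'^{1/2}\psi$ obeys $U_{\xi\xi}=[-\xi^2-4\eta+O(1/\nu)]U$. We place $t^\pm$ at $v=\tau e^{\pm i\pi/4}$, with $\tau$ small and fixed. On the rays $\xi=re^{\pm i\pi/4}$ the equation is
\begin{equation}
U_{rr}=[\chi^2+O(1/\nu)]U,\qquad \chi^2=r^2+4\mu,\qquad \mu=\mp i\eta ,
\label{ray}
\end{equation}
for $0\le r\le X=\tau\sqrt\nu$. We choose $\re\chi\ge0$ and may assume $|\mu|\le X^2/32$. Normalize $Y=\chi^{-1/2}\exp\int\chi\,dr$ by $Y\sim r^{2\mu-1/2}e^{r^2/2}$ at infinity, and put
\[
R=(1+|\mu|)^{1/2},\qquad \cM(\mu)=R^{1-2s}\,|e^{\mu-\mu\ln\mu}|,\qquad \epsilon=\nu^{-1}\ln\nu .
\]
We claim that the solution of parity $p$ which starts as $r^p$ satisfies, for every argument of $\mu$,
\begin{equation}
\frac{U(X)}{\Gamma(2s)Y(X)}=\frac1{\Gamma(s+\mu)}+O\big(\epsilon\,\cM(\mu)\big).
\label{weber}
\end{equation}

To prove this, first omit the $O(1/\nu)$ term in (\ref{ray}). Use the norm $\|U\|=\hat\chi^{1/2}|U|+\hat\chi^{-1/2}|U_r|$, where $\hat\chi=|\chi|+R^{1/3}$. Since $|\chi|^2\ge|r^2-4|\mu||$, the interval on which $|\chi|<R^{1/3}$ has length $O(R^{-1/3})$. The norm changes across it by a bounded factor. Outside this interval, expand $U$ in the two functions $\chi^{-1/2}\exp(\pm\int\chi\,dr)$. The two terms are coupled with strength $O(|\chi|^{-3}+r^2|\chi|^{-5})$. By the same inequality for $|\chi|^2$, the integral of this coupling is bounded independently of $\mu$. Gronwall's inequality gives
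\begin{equation}
\|U(r)\|\le K\|U(r')\|\exp\int_{r'}^r\re\chi\,dr,\qquad r'\le r .
\label{prop}
\end{equation}

Now $\|U(0)\|\asymp R^{1-2s}$, and $\int_0^r\chi\,dr=r^2/2+2\mu\ln r+\mu-\mu\ln\mu+o(1)$ at infinity. Both terms of the expansion are therefore $O(\cM|Y|)$ for $r\ge X/2$, where the coupling is $O(r^{-3})$ and $\re\chi\ge cr$. At $r=X$ the decaying term is thus $O(\cM|Y|/\nu)$, and the coefficient of $Y$ is within $O(\cM/\nu)$ of its limit. The limit is $\Gamma(2s)/\Gamma(s+\mu)$, as one reads from the exact solution $r^pe^{-r^2/2}\,{}_1F_1(s+\mu;2s;r^2)$. Finally, by (\ref{prop}) and variation of constants, the omitted term changes $U(X)/Y(X)$ by at most $K\cM\nu^{-1}\int_0^Xdr/\hat\chi=O(\epsilon\cM)$. This proves (\ref{weber}).

We can now match at the separatrix. Define
\begin{gather*}
\Xi(\xi)=\tfrac12\xi\sqrt{\xi^2+4\eta}-\eta+2\eta\ln\frac{\xi+\sqrt{\xi^2+4\eta}}2,\\
S(\la,\eta)=\Xi(\xi(t))+\nu\int_t^{t_0}\sqrt{-F}\,dt .
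\end{gather*}
By (\ref{nf}), $S$ does not depend on $t$. Up to factors common to the two points $t^\pm$, Eqs.~(\ref{wkb}) and (\ref{weber}) give
\begin{align*}
U_R&\propto(\xi^2+4\eta)^{-1/4}e^{\pm i(S-\Xi-\pi/4)}[1+O(1/\nu)]
\propto Ye^{\pm i(S-3\pi/8)}[1+O(1/\nu)],\\
U_L&\propto Ye^{\pm ip\pi/4}\big[1/\Gamma(s\mp i\eta)+O(\epsilon\cM)\big].
\end{align*}
The straight segment in $v$ from $t^-$ to $t^+$ is rising, so $G\ne0$ in (\ref{match}). With $y=i\eta$ and $\vartheta=(3+2p)\pi/8$, the levels are therefore exactly the roots, with their multiplicities, of
\begin{equation}
e^{2i(S-\vartheta)}\Big[\frac1{\Gamma(s+y)}+O\big(\epsilon\cM(y)\big)\Big]
=\frac1{\Gamma(s-y)}+O\big(\epsilon\cM(-y)\big).
\label{Q}
\end{equation}

It remains to evaluate $S$. By its definition, $(S-\eta\ln\nu)/\nu$ is a bounded analytic function of the scaled coefficients. For real parameters $S=I+\eta\ln|\eta|-\eta$. As $C\to0^+$, the elliptic integral (\ref{period}) equals $(g/2\sqrt B)\ln(16B^2/AC)+o(1)$. Hence, at $\eta=0$,
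\[
\partial_\eta S=\ln(4B^{3/2}/A)=L+O(1/\nu).
\]
At this energy $A=2M^2/\ell$ and $B+4=M^2(1-\ell^{-2})$, where $\ell=\la M/N$. Dropping the 4 changes $I$ by $O(1/\nu)$. The substitution $\theta^2=\ell^2-1-2\ell z^2$ then turns $2I$ into
\[
4M\int_0^{\sqrt{\ell^2-1}}\frac{\theta^2\,d\theta}{(\ell^2-1-\theta^2)^2+4\ell^2}
=M\Big(\arccos\frac1\ell-\frac{\arccosh\ell}{\ell}\Big).
\]
These evaluations continue analytically to complex $\la$. Expanding in $\ell-\la=\la/N$ and in $\eta$, we obtain
\begin{equation}
2S=u(\la)+2\eta L+O\Big(\frac{1+|\eta|^2}{\nu}\Big),\qquad
u(\la)=(N+1)\arccos\frac1\la-\frac N\la\arccosh\la .
\label{S}
\end{equation}
As a check, $u/\pi$ should count the levels of both parities below the threshold. For $\la=1.1$, $1.5$ and $2$ it is about $N/119$, $N/16$ and $N/8$. The values reported in \cite{lh} are $N/120$, $N/16$ and $N/8$.

Three results follow from (\ref{reg}) and (\ref{Q}). Firstly, let $\la>1$ be real, with $\cN$ large. The levels near the threshold are the solutions of $\Phi\in\pi\mathbb Z$, where now $\Phi=S-\vartheta-\arg\Gamma(s+i\eta)+O(\epsilon)$ is real. With $\Psi=\Gamma'/\Gamma$, Eqs.~(\ref{eta}) and (\ref{S}) give
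\[
2\omega\frac{d\Phi}{dE}=L-\re\Psi(s+i\eta)+O\Big(\frac{(1+|\eta|)L}{\nu}\Big).
\]
The partial fraction series of $\Psi$ shows that $\re\Psi(s+i\eta)-\Psi(s)\asymp\ln(1+\eta^2)$. This dominates the remainder for $1\le|\eta|\le c\nu$ if $c$ is small. The right side is thus positive and nowhere exceeds $L-\Psi(s)+O(\epsilon)$. Between the two levels that enclose $E_c$ we have $\eta=O(1/L)$, and the right side equals $L-\Psi(s)+O(L^{-2})$.

All other levels are semiclassical of type (a) or (b). Their spacings are at least $c\sigma\ge c'\omega$, which is much larger. Therefore \emph{whenever $1<\la\le\Lambda$ and $\cN$ exceeds a fixed constant,}
\begin{equation}
\Delta_p=\frac{2\pi\sqrt{\la^2-1}}
{\ln\dfrac{16N(\la^2-1)^{3/2}}{\la^2}+\gamma+(-1)^p\dfrac\pi2+O(L^{-2})},
\label{gap}
\end{equation}
where $\gamma$ is Euler's constant and we used $-\Psi(s)=\gamma+3\ln2+(-1)^p\pi/2$.

The formula of \cite{lh} retains only $\ln N$ in the denominator. At fixed $\la$ the further constant is implicit in the singular Bohr-Sommerfeld rules \cite{rp,lf}. Equation (\ref{gap}) holds in addition, with the same error bound, down to $\la-1$ of order $N^{-2/3}$.

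Secondly, we pass through the transition. For bounded complex $\kappa$, put $\zeta=(2N^2)^{1/6}x$ and $\varepsilon=(4N)^{1/3}(E-E_c)$. Equation (\ref{V}) tends locally uniformly to the quartic oscillator
\begin{equation}
-\phi''+(\zeta^4-\kappa\zeta^2)\phi=\varepsilon\phi ,
\label{quartic}
\end{equation}
as expected from \cite{bjp,dv,lh}. Normalize $\phi_R$ to 1 at a large fixed $\zeta$. Its modulus decreases beyond that point, so it converges to the bounded solution of (\ref{quartic}). The Wronskians then converge locally uniformly in $(\kappa,\varepsilon)$, and their zeros converge by Hurwitz's theorem.

Zeros with large $|\varepsilon|$ have $\sigma\asymp|\varepsilon|^{1/4}N^{-1/3}$ and are semiclassical of type (a). They are simple, and their spacings in $\varepsilon$ are at least $c|\varepsilon|^{1/4}$. For real bounded $\kappa$ it follows that $(4N)^{1/3}\Delta_p$ converges uniformly to $\cF_p(\kappa)$, the smallest spacing among all levels of (\ref{quartic}) with parity $p$.

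For $\kappa\to-\infty$ all levels are of type (a), and $B=-g^2(1-\la^2)[1+o(1)]$. If $z_0$ is the turning point, then $C+Bz^2-Az^4\ge|B|(z_0^2-z^2)$ in the well. Hence $\partial_EI\le\pi g/(2\sqrt{|B|})$, with equality in the limit $\hat C\to0$. At any small fixed $\hat C>0$ the segment from $0$ to $t^+$ is rising. So $\tilde\psi(t^+)\neq0$, and every solution of $\Phi\in\pi\mathbb Z$ there is a level. The bound on the spacing is thus asymptotically attained: $\Delta_p=2\sqrt{1-\la^2}\,[1+o(1)]$.

This estimate and (\ref{gap}) are uniform in $N$. Letting $N\to\infty$ in them at fixed $\kappa$ gives
\[
\cF_p(\kappa)\sim4\sqrt{|\kappa|}\quad(\kappa\to-\infty),\qquad
\cF_p(\kappa)\sim\frac{4\pi\sqrt\kappa}{\ln\kappa^{3/2}}\quad(\kappa\to+\infty).
\]
Every sequence of couplings has a subsequence on which $\kappa$ is bounded or tends to $\pm\infty$. We also have $\sqrt{(1+\la)/2}\,(4N)^{-1/3}\sqrt{|\kappa|}=|\omega|/2$, and $L=\ln\kappa^{3/2}+O(1)$ for $\la>1$. The three cases therefore combine into one law: \emph{as $N\to\infty$, uniformly for $1/\Lambda\le\la\le\Lambda$,}
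\begin{equation}
\Delta_p=\sqrt{\frac{1+\la}2}\;
\frac{\cF_p\big((2N^2)^{1/3}(\la-1)\big)}{(4N)^{1/3}}\,[1+o(1)] .
\label{cross}
\end{equation}
This removes the nonuniformity noted in \cite{lh}. The law is not confined to the critical window or to low levels. At fixed $\la>1$ the minimum is attained at a level number of order $N$.

The third result concerns the EPs. Consider the two wedges
\begin{equation}
|\im\la|\le\delta'\,|\re\la-1|,\qquad |\kappa|\ge\kappa_0 ,
\label{wedge}
\end{equation}
with $\delta'$ small and $\kappa_0$ large, both independent of $N$. Since $\sigma^2\ge c|\la-1|$ there, every level with $\re E\le0$ is semiclassical. In the left wedge only type (a) occurs, so \emph{the left wedge contains no EP}.

In the right wedge an EP must come from a multiple root of (\ref{Q}). Complex conjugation of $\la$ and $E$ reverses the sign of $\re y$, so we may take $\re y\ge0$. For $\re y\ge-1/8$, Stirling's formula gives
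\[
\cM(y)\asymp|\Gamma(s+y)|^{-1},\qquad \cM(-y)\asymp|\Gamma(1-s+y)|\,e^{\pi|\im y|}.
\]
By the reflection formula, (\ref{Q}) takes the form $f=h$, where
\[
f=\frac{\pi e^{2i(S-\vartheta)}}{\Gamma(s+y)\Gamma(1-s+y)},\qquad
h=\sin\pi(s-y)+O(\epsilon\,e^{\pi|\im y|}).
\]
We have $\partial_yf=2\cL f$, with
\[
\cL=\partial_\eta S-\tfrac12\Psi(s+y)-\tfrac12\Psi(1-s+y)=\ln\frac{\cN}{1+|y|}+O(1),
\]
and $\partial_y\cL=O(1)$. By narrowing the range $|\eta|\le c\nu$ we make $\re\cL$ as large as we wish. A root of $f=h$ is multiple precisely when
\begin{equation}
h=\frac{\partial_yh}{2\cL}.
\label{double}
\end{equation}

Now $|\partial_yh|\le Ke^{\pi|\im y|}$, whereas $|h|\ge ce^{\pi|\im y|}$ outside the disks $|y-s-m|<1/16$, $m=0,1,\dots$. So (\ref{double}) has no solution outside these disks. By Rouch\'e's theorem it has exactly one in each disk, and this solution is simple and analytic in $\la$. Put $n=2m+p$ and $L_n=\ln[\cN/(n+1)]$. Expansion of the sine gives
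\begin{equation}
y=\frac n2+\frac14+\frac1{2L_n}+O(L_n^{-2}).
\label{y}
\end{equation}
At this point, up to factors $1+O(1/L_n)$,
\[
h=\frac{(-1)^{m+1}\pi}{2L_n},\qquad
f=\frac{2^ne\sqrt\pi}{n!}\,e^{2i[S(\la,\eta_n)-\vartheta]},\qquad
\eta_n=-i\Big(\frac n2+\frac14\Big).
\]
We used $m!\,\Gamma(2s+m)=2^{-n}\sqrt\pi\,n!$. The factor $e$ comes from the shift $1/(2L_n)$ in (\ref{y}). Taking the logarithm of $f=h$ yields, with an integer $k$,
\begin{equation}
2S(\la,\eta_n)=\pi\Big(2k+\frac n2-\frac14\Big)
+i\ln\frac{2^{n+1}eL_n}{\sqrt\pi\,n!}+O(1/L_n).
\label{latt}
\end{equation}
By (\ref{S}), the explicit form of this equation is
\begin{equation}
u(\la)=\pi\Big(2k+\frac n2-\frac14\Big)+i\Big(n+\frac12\Big)L
+i\ln\frac{2^{n+1}eL_n}{\sqrt\pi\,n!}
+O\Big(\frac1{|L_n|}+\frac{n^2}{|\cN|}\Big).
\label{lattu}
\end{equation}

To count the solutions we use $u$ as the coordinate. This is allowed because $u'=N\la^{-2}\arccosh\la\,[1+O(1/\nu)]$ has positive real part in the wedge. The imaginary part of (\ref{lattu}) is
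\begin{equation}
\im u=(n+\tfrac12)[\re L_n+O(1)]+\ln|L_n|>0 .
\label{height}
\end{equation}
The solutions thus lie in the upper half-plane. In the wedge they have $n\le K\delta'\nu$ and $|u-2\pi k|\le K\delta'\nu$.

The remainder in (\ref{lattu}) is analytic on disks of radius $c\nu$ in $u$. The difference of the two sides therefore has $u$-derivative $1+O((n+1)/\nu)$, and each pair $(k,n)$ gives at most one solution. Since this derivative is nonzero, $\partial_\la(f-h)\ne0$ at the solution. Since the root of (\ref{double}) is simple, $\partial_y^2(f-h)\ne0$ there as well.

We conclude that \emph{the EPs in the upper half of the right wedge are square-root branch points, labeled by two integers $k$ and $n\ge0$ and located by (\ref{latt}). Row $n$ belongs to the parity $p\equiv n$ (mod 2).} Conversely, suppose that (\ref{latt}) without its remainder has a solution in the wedge, with $n\le c|\cN|$. By Rouch\'e's theorem there is then an EP within $O(1/|L_n|)$ of it in the variable $u$. This error is small compared with the spacing $2\pi$ along a row, even when $n$ is of order $N$.

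For fixed $n$, Eqs.~(\ref{eta}) and (\ref{y}) show that the levels coalesce at
\[
E=E_c-i\omega\big[n+\tfrac12+1/L+O(L^{-2})\big].
\]
Up to the shift $1/L$, this is the $n$th harmonic level of the normal phase, continued past $\la=1$.

The distance from the real axis now follows. By (\ref{height}), rows with $n\ge1$ have $\im u\ge\frac32\re L-K$, so the nearest EP lies in the row $n=0$. Its height in $u$ is of order $L$ and its horizontal offset is bounded. The offset therefore adds only $O(1/L)$ to the distance. Dividing by $u'$, we find \emph{under the conditions of (\ref{gap})}
\begin{equation}
d(\la)=\frac{\la^2}{N\arccosh\la}
\Big[\frac12\ln\cN+\ln\ln\cN+\ln\frac{2e}{\sqrt\pi}+O\Big(\frac1{\ln\cN}\Big)\Big].
\label{dist}
\end{equation}
This is the largest radius within which the perturbation series about $\la$ converge for all levels.

For bounded $\kappa$, we saw that multiple zeros have bounded $\varepsilon$. As $N\to\infty$ they can accumulate only at multiple eigenvalues of (\ref{quartic}), the degeneracies studied in \cite{bw,dp}. None of these occurs at real $\kappa$, so $d\ge cN^{-2/3}$. On the other hand, (\ref{dist}) at a fixed large $\cN$ supplies an EP with bounded $\kappa$. Hence $d\asymp N^{-2/3}$ in the critical window. This establishes for (\ref{H}) the exponent observed in \cite{sdc} for the interaction $J_x^2$.

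Combining the results on $d$ with (\ref{gap}) and (\ref{cross}), we arrive at
\begin{equation}
Nd\,\Delta_p\asymp1\quad(1\le\la\le\Lambda),\qquad
Nd\,\Delta_p\sim\frac{\pi\la^2\sqrt{\la^2-1}}{\arccosh\la}\quad(\cN\to\infty).
\label{prod}
\end{equation}
At an isolated avoided crossing, a smaller gap means a closer EP. At the threshold the opposite happens: the logarithm that compresses the levels pushes the EPs away from the real axis.

In summary, the exact equation (\ref{q}) leads to the conditions (\ref{reg}) and (\ref{Q}), which are uniform near the critical point and valid for complex coupling. They yield (i) the smallest spacing (\ref{gap}) in the deformed phase, (ii) the single law (\ref{cross}) across the transition, and (iii) the lattice (\ref{latt}) of exceptional points, with the distance (\ref{dist}) and the relation (\ref{prod}). We have not computed the constants in the error bounds or the opening of the wedges. The limits $\la\to0$ and $\la\to\infty$, and the EPs far from the real axis, are not covered.

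\end{document}
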